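\documentclass[11pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\title{Tournament Heaps Are Not Dynamically Optimal~--\\
One Short Proof for Any Number of Fingers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Munro, Peng, Wild and Zhang showed that online tournament heaps with $k$
fingers have competitive ratio
$\Omega(\max\{\log_k n,\log k\})=\Omega(\sqrt{\log n})$, using one argument
for few fingers and another for many.
We give a single short argument in which $k$ plays no role.
It yields the optimal bound $\Omega(\log n)$ for every $k$, and it also covers
randomized algorithms.

The hard input reads the rows and columns of a sparse matrix in random order.
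No binary tree keeps both the rows and the columns on few root paths, since such
a tree would compress the matrix.
Offline, each entry can be placed in advance with whichever of its row and
column is read first, and a single finger does this at constant amortized cost.
\end{abstract}

\section{Introduction}
\label{sec:intro}

The \emph{dynamic-optimality conjecture} of Sleator and Tarjan~\cite{ST85}
predicts that knowing the future saves a binary search tree (BST) no more than a
constant factor over splaying.
For heaps based on tournament trees, the corresponding prediction is false.
Building on work of Fredman~\cite{Fre11,Fre12}, Munro, Peng, Wild and
Zhang~\cite{MPWZ19} proved that every online algorithm loses an unbounded factor,
however many fingers it may use.
Their proof, and the bound it gives, both depend on the number of fingers.
This suggests a question:
\begin{center}\slshape
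  Is there one access sequence that is easy offline with a single finger,\\
  but hard online with any number of them?
\end{center}
We describe a random sequence of this kind, and its analysis is shorter than the
original proof.

A tournament tree keeps its keys in the leaves, in any order, and labels each
internal node with the minimum below it.
Changing a key may change every label on its path to the root.
The model of~\cite{MPWZ19} therefore makes each access walk down from the root,
and lets it restructure the tree on the way.

\begin{definition}[Tournament trees with $k$ fingers~\cite{MPWZ19}]
\label{def:model}
  The data structure is a binary tree with $n$ keys in its leaves.
  Every access begins with the fingers $F_1,\dots,F_k$ and the temporary
  finger $F_0$ at the root.
  For $i\ge1$, each of the following operations costs one unit:
  \begin{enumerate}
    \item step with $F_i$ to the parent or to a child;
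    \item set $F_0\gets F_i$, or set $F_i\gets F_0$;
    \item exchange the subtree at $F_0$ with a child subtree of the node at
      $F_i$, or move it to a vacant child position of that node, provided the
      result is again a tree with its keys in the leaves;
    \item if $F_i$ is at the requested key, serve the request, which ends the
      access.
  \end{enumerate}
\end{definition}

\begin{theorem}[Logarithmic Separation]
\label{thm:main}
  For every $k=k(n)\ge1$, every deterministic or randomized online algorithm
  for tournament heaps with $k$ fingers has competitive ratio $\Omega(\log n)$.
  The constant does not depend on $k$, and the bound holds even against offline
  algorithms with one finger.
\end{theorem}

The main theorem of~\cite[Thm.\,1.2]{MPWZ19} is the bound
$\Omega(\max\{\log_k n,\log k\})=\Omega(\sqrt{\log n})$.
Theorem~\ref{thm:main} implies it, because both terms of the maximum are
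$O(\log n)$ for $2\le k\le n^{O(1)}$.
That range is implicit in their statement: a static balanced tree is
$O(\log n)$-competitive, so the term $\log k$ cannot persist for superpolynomial
$k$.
The balanced tree also shows that Theorem~\ref{thm:main} is tight.

The earlier proof counts the \emph{executions} of the online algorithm.
Their number grows with $k$, so this argument fades as fingers are added, and a
second one must take over.
We count the \emph{shapes of root paths}, which are the same for all $k$.
As a result we need no case distinction, no adaptive adversary, no sorting, and
no simulation of several fingers by one.
The only outside fact we use is Kraft's inequality.

\paragraph{Outline.}
Section~\ref{sec:background} fixes conventions and traces the ideas we borrow.
Section~\ref{sec:separation} contains the whole proof, and
Section~\ref{sec:conclusion} lists what it leaves open.

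\section{Background}
\label{sec:background}

We write $\lg$ for $\log_2$ and $[q]$ for $\{1,\dots,q\}$.
As in~\cite{MPWZ19}, the competitive ratio on $n$ keys is the worst ratio of
online cost to optimal offline cost over sequences of length $m$, as
$m\to\infty$.
A randomized algorithm is charged its expected cost on a fixed sequence.

\subsection{Trees and Fingers}

The initial tree is an arbitrary tournament tree.
It is \emph{full}, meaning that every internal node has two children.
Our offline algorithm keeps it full, but the online algorithm need not.
The fingers of Definition~\ref{def:model} are \emph{transient}: none retains its
position from one access to the next.

For a set $X$ of leaves of a tree $T$, the \emph{span} of $X$ in $T$ is the
union of the paths from the root to the members of $X$.
A span is itself a binary tree, and its leaves are exactly the members of $X$.
Its size is its number of nodes.
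The span of $\emptyset$ is the empty tree.

\subsection{Earlier Separations for Unordered Trees}

Fredman~\cite{Fre11,Fre12} obtained a logarithmic separation for unordered
binary trees under rotations and swaps of siblings.
We follow the account of his method in~\cite{MPWZ19}, where it is extended to
$k$ fingers.
One first shrinks trees to their visited parts and counts executions.
This produces a permutation $\pi$ such that no tree is good for reading a group
of keys both in order and in the order $\pi$.
An adaptive adversary then picks the worse of the two orders for each of many
groups.
The offline algorithm transposes the groups and applies $\pi$ to all the chosen
ones at once.
In~\cite{MPWZ19} this is a five-step transformation with two fingers, followed
by a cited reduction to one finger, and it gives $\Omega(\log_k n)$.
The bound $\Omega(\log k)$ comes from a different adversary and an offline
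$k$-way mergesort.

We keep two ideas of Fredman's: a hard pattern is found by counting, and the
pattern is repeated so that the offline algorithm can treat all copies together.
What changes is the pattern.
His adversary makes one choice per copy, after which an online algorithm with
many fingers can sort that copy cheaply.
Ours keeps making choices throughout each copy.

\subsection{Further Related Work}

Arranging keys ahead of time by their next request goes back to Mart\'inez and
Roura~\cite{MR00} and Munro~\cite{Mun00}.
Lemma~\ref{lem:span} below is a form of the familiar fact that an execution
visits a connected top part of the tree; compare~\cite[Lem.\,3.3]{MPWZ19}.
Blum, Chawla and Kalai~\cite{BCK03} used short descriptions of cheap executions
in the BST model, and Morin, Mulzer and Reddad~\cite{MMR17} survey encoding
arguments in general.
The tree code we use is folklore.

For BSTs the conjecture is still open, although splay trees~\cite{CHH26} and
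Greedy~\cite{GPSW26,Lew26} are now known to be $o(\log n)$-competitive.
Theorem~\ref{thm:main} rules out any such guarantee for tournament heaps.

\section{The Separation}
\label{sec:separation}

We define the input, bound its online cost from below, and then serve it
offline.
Throughout, $n$ is sufficiently large and $q=\lfloor n^{1/4}\rfloor-1$.

\subsection{The Access Sequence}

Consider a $q^2\times q^2$ grid of cells.
Its $w=2q^2$ rows and columns are called \emph{lines}.
Let $H$ be a set of $q^3$ cells, to be chosen in Lemma~\ref{lem:matrix}, and fix
an order on $H$.
We name $q^4$ of the keys $(e,c)$, for $e\in H$ and $c\in[q]$, so that they form
$q$ copies of $H$.
The other keys are \emph{spares} and are never requested.

A \emph{round} on copy $c$ goes through the $w$ lines in uniformly random order.
For each line $v$ it requests a \emph{block}: all keys $(e,c)$ with $e$ on $v$
that the round has not yet requested, in the fixed order of $H$.
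Thus each cell is requested once, with the earlier of its two lines.
A \emph{phase} consists of rounds on the copies $1,\dots,q$, in this order, and
has $q^4$ requests.
The input is a succession of phases, with all line orders independent.

\subsection{Online Cost}

Restructuring during a block cannot help to reach the keys of that block.

\begin{lemma}[Spans must be paid for]
\label{lem:span}
  Let $T$ be the tree between two accesses.
  With any number of fingers, serving next a sequence of requests to a set $X$
  of keys costs at least the size of the span of $X$ in $T$.
\end{lemma}

\begin{proof}
Assume $X\neq\emptyset$.
Mark the root, and mark every node when a finger reaches it.
Two invariants hold:
(a)~the current parent of a marked node is marked, and
(b)~an unmarked node has the same children as in $T$.
Indeed, a restructuring operation changes only the child pointers of the node at
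$F_i$ and of the parent of the node at $F_0$, and both are marked.
By~(a), the only way to mark a new node $y$ is to step down to it from a marked
node, which also preserves the invariants.

At such a step, the parent of $y$ in $T$ is already marked.
Otherwise, by~(b), it would still be the parent of $y$, and that node is marked.
So the marked set is closed under taking parents in $T$.
In the end it contains $X$, and hence the span of $X$ in $T$.
Each operation marks at most one node, and the last one marks none, which makes
up for the root.
\end{proof}

A \emph{layout} of a set $G$ of cells is a binary tree with the cells of $G$
placed at distinct leaves; it may have other leaves as well.
Given a layout, let $S_v$ be the span of the cells of $G$ on line $v$.

\begin{lemma}[A matrix without good layouts]
\label{lem:matrix}
  There is a set $H$ of $q^3$ cells such that every layout of every
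  $G\subseteq H$ satisfies
  \[
    w+2\sum_v |S_v| \;\ge\; |G|\lg q .
  \]
\end{lemma}

\begin{proof}
Encode the shape of a binary tree as follows.
The empty tree is $0$, and any other tree is $1$ followed by the codes of its
left and right subtrees.
A tree with $s$ nodes takes $2s+1$ bits, and a reader can tell where its code
ends.

Given a layout of any set $G$ of cells, concatenate the codes of all the $S_v$,
in a fixed order of the lines.
This string has $w+2\sum_v|S_v|$ bits, and it determines $G$:
the cell in row $u$ and column $v$ belongs to $G$ if and only if some sequence
of left and right steps from the root leads to a leaf in both $S_u$ and $S_v$.
This is because a common leaf is a cell of $G$ that lies on both $u$ and $v$.

Choose a shortest such string for each $G$, and let $\ell(G)$ be its length.
The chosen strings are distinct and none is a prefix of another.
Kraft's inequality therefore gives $\sum_G 2^{-\ell(G)}\le1$.
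(A random infinite bit string starts with at most one of them.)

Now let $H$ be a uniformly random set of $q^3$ of the $q^4$ cells.
Then $\Prob[G\subseteq H]\le q^{-|G|}$ for every $G$, so
\[
  \E\Bigl[\,\sum_{G\subseteq H} q^{|G|}\,2^{-\ell(G)}\Bigr]
  \;\le\; \sum_G 2^{-\ell(G)} \;\le\; 1 .
\]
Fix an $H$ for which the sum in brackets is at most $1$.
Each of its terms is then at most $1$, which says that $\ell(G)\ge|G|\lg q$ for
all $G\subseteq H$.
\end{proof}

\begin{lemma}[Rounds are hard online]
\label{lem:online}
  Any online algorithm has expected cost at least $\frac16q^3\lg q-q^2$ in
  every round.
\end{lemma}

\begin{proof}
Let $G_i$ consist of the cells of $H$ that lie on none of the first $i-1$ lines
of the round.
Condition on everything that happens before the $i$th line is drawn, including
the algorithm's coin flips.
This fixes $G_i$ and the current tree, which is a layout of $G_i$ through the
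keys of the current copy.
The $i$th line is uniform among the at most $w$ unused lines, and the used lines
contain no cell of $G_i$.
By Lemmas~\ref{lem:span} and~\ref{lem:matrix}, the conditional expected cost of
the $i$th block is at least
\[
  \frac1w\sum_v|S_v| \;\ge\; \frac{|G_i|\lg q}{2w}-\frac12 .
\]
A cell of $H$ is in $G_i$ exactly when $i$ is at most the position of the
earlier of its two lines.
The minimum of two distinct random positions in $[w]$ has mean $(w+1)/3$, so
$\sum_i\E|G_i|\ge q^3w/3$.
Summing over $i=1,\dots,w$ proves the claim.
\end{proof}

\subsection{Offline Cost}

The offline algorithm restructures the tree only by \emph{swaps}, which exchange
two disjoint subtrees.
One finger performs a swap within depth $d$ at cost $O(d)$: it walks to the
first subtree, leaves $F_0$ there, walks to the parent of the second, exchanges
the two, and returns to the root.
Swaps keep the tree full, and a swap is undone by swapping the same two
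positions again.
Since each swap starts at the root, it does not matter that fingers are reset
between accesses.

\paragraph{Stacks.}
An empty stack is a spare leaf.
A nonempty stack is a node $(x,A)$ whose left subtree $x$ is the top item and
whose right subtree $A$ is the stack of the remaining items.
An item is a key or another stack.
Two swaps move the top item of one stack onto another, disjoint one:
\[
  (x,A),\; B \quad\longrightarrow\quad (x,B),\; A
  \quad\longrightarrow\quad A,\; (x,B).
\]
Such a \emph{move} costs $O(1)$ when both stacks are at constant depth.

\begin{lemma}[Phases are easy offline]
\label{lem:offline}
  One finger can serve any $p$ phases offline at cost $O(n^2+pq^4)$, whatever
  their line orders.
\end{lemma}

\begin{proof}
Every phase starts from the following \emph{home tree}.
The left subtree of the root is the \emph{desk}, which holds six empty stacks:
three placeholders, two scratch stacks and a discard stack.
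The right subtree is the \emph{shelf}, a balanced tree from which hang
\begin{itemize}
  \item for each $e\in H$, a stack $K_e$ of the keys $(e,1),\dots,(e,q)$, from
    top to bottom;
  \item for each line $v$, a stack $L_v$ of $q$ empty stacks
    $B_{v,1},\dots,B_{v,q}$, from top to bottom, called \emph{bins};
  \item one subtree containing all remaining spares.
\end{itemize}
This needs $6+q^3+w(q+1)+1$ spares, and there are at least $(q+1)^4-q^4$, which
is enough.
To \emph{fetch} a stack from the shelf, or to return it, we swap it with a
placeholder at cost $O(\log n)=O(q)$.

We reach the home tree once, at cost $O(n^2)$.
In any full tree, two swaps suffice to make a given leaf the left child of the
root: exchange the two subtrees of the root if the leaf is in the left one, then
swap the leaf with the left subtree.
Continuing in the right subtree turns any full tree into the same sorted list
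with $O(n)$ swaps.
We do this for the initial tree, and then run the corresponding swaps for the
home tree backwards.

A phase is served in three steps.
\begin{enumerate}
  \item \emph{Deal.}
    Go through the cells $e\in H$ in reverse order.
    Let $u$ and $v$ be the lines through $e$, and fetch $K_e$, $L_u$ and $L_v$.
    For $c=1,\dots,q$, their top items are $(e,c)$, $B_{u,c}$ and $B_{v,c}$.
    Move $(e,c)$ onto the bin of whichever of $u,v$ comes first in the round on
    copy $c$, and then move the two bins onto the two scratch stacks.
    After $c=q$, move all bins back, which restores their order, and return the
    three stacks.

    This costs $O(q)$ per cell and $O(q^4)$ in total.
    Each bin $B_{v,c}$ now holds the block of line $v$ in the round on copy $c$,
    in request order from the top.

  \item \emph{Serve.}
    For $c=1,\dots,q$, go through the lines $v$ in the order of the round.
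    Fetch $L_v$, whose top item is $B_{v,c}$.
    While this bin is nonempty, serve its top key and move that key onto the
    discard stack.
    Then discard the empty bin as well, and return $L_v$.

    This costs $O(1)$ for each of the $q^4$ keys and $O(q)$ for each of the
    $2q^3$ blocks.

  \item \emph{Undo.}
    If another phase follows, repeat all swaps of the first two steps in reverse
    order. This restores the home tree at cost $O(q^4)$. \qedhere
\end{enumerate}
\end{proof}

\subsection{Comparing the Two Costs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take the first $m$ requests of the random input.
By Lemma~\ref{lem:online}, the online algorithm has expected cost at least
$\lfloor m/q^4\rfloor\,(\frac16q^4\lg q-q^3)$.
Hence it has at least this cost, in expectation over its own coins, on some
fixed outcome of the input.
By Lemma~\ref{lem:offline}, one finger serves that outcome offline at cost
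$O(n^2+\lceil m/q^4\rceil q^4)$.
For all sufficiently large $m$, the ratio is $\Omega(\log q)=\Omega(\log n)$.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

The best competitive ratio for tournament heaps is $\Theta(\log n)$ for every
number of fingers, so up to constant factors no online algorithm is more
competitive than a static balanced tree.
Extra fingers make it cheaper to rearrange keys, but our input is already
expensive because of the cost of reaching them.

Two questions remain outside this argument.
First, Lemma~\ref{lem:span} uses that accesses start at the root.
Munro et al.\ remark that their $\Omega(\log_k n)$ bound, unlike their
$\Omega(\log k)$ bound, also holds for fingers that persist between accesses.
We have not treated that variant, and it would be interesting to determine its
exact ratio.
Second, our matrix $H$ is obtained by counting.
An explicit matrix satisfying Lemma~\ref{lem:matrix} up to constant factors
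would make the hard input distribution explicit as well.

\end{document}
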